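\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Finiteness of twisted connected sum $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closed $G_2$-manifolds constructed as twisted or
extra-twisted connected sums lie in finitely many deformation classes.
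No bound is assumed on the building blocks, on the cyclic groups acting on
them, or on the matching.

Hence the construction produces only finitely many $7$-manifolds, reaches only
finitely many components of the $G_2$-moduli space of each, and realises only
finitely many values of the invariant $\bar\nu$ of Crowley, Goette and
Nordstr\"om. This answers their question on the range of $\bar\nu$ for all
extra-twisted connected sums. The proof combines the boundedness of K3-fibred
Calabi-Yau 3-folds and the relative cone conjecture with reduction theory and
the o-minimality of period maps.
\end{abstract}

\maketitle

Most known closed $7$-manifolds with holonomy $G_2$ are twisted connected sums.
The construction is due to Kovalev~\cite{Ko}, following a suggestion of
Donaldson. Corti, Haskins, Nordstr\"om and Pacini~\cite{CHNP} applied it to many
millions of pairs of building blocks, and the extra-twisted connected sums
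of~\cite{CGN,N2,GNZ} enlarge the class further. The lists produced so far all
start from a restricted stock of blocks. If one allows all blocks and all ways
of matching them, can the construction yield
\begin{enumerate}
\item\label{Q1} infinitely many $7$-manifolds up to diffeomorphism?
\item\label{Q2} infinitely many values of the invariant $\bar\nu$?
\item\label{Q3} infinitely many components of the $G_2$-moduli space of a single
$7$-manifold?
\end{enumerate}
Question~\ref{Q1} is an analogue of the finiteness problem for Calabi-Yau
3-folds, and is also of interest in physics~\cite{AD}. The invariant in
Question~\ref{Q2} is the integer $\bar\nu=3\eta(B)-24\eta(D)$ formed from the
$\eta$-invariants of the odd signature operator and the spin Dirac operator.
Crowley, Goette and Nordstr\"om introduced it to show that the $G_2$-moduli
space can be disconnected, and asked whether its range is finite
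\cite[Question~6]{CGN}.

The two halves of an extra-twisted connected sum have the form
$(V_\pm\times S^1)/\Gamma_\pm$, with $V_\pm$ an asymptotically cylindrical
(ACyl) Calabi-Yau 3-fold and $\Gamma_\pm$ cyclic of order $k_\pm$. Ordinary
twisted connected sums have $k_\pm=1$. For $k_\pm\le2$ it is shown
in~\cite{CGN} that $|\bar\nu|<75$. For larger groups, the formula of Goette,
Nordstr\"om and Zagier~\cite{GNZ} involves a sum over the isolated fixed points
of $\Gamma_\pm$, and their examples reach $|\bar\nu|=151$.

We show that the answer to all three questions is no. Call two closed
$7$-manifolds with torsion-free $G_2$-structures \emph{deformation equivalent}
if, after identifying them by some diffeomorphism, the two structures are joined
by a path of torsion-free $G_2$-structures.

\begin{Thm}\label{Main}
The extra-twisted connected sums, with $k_+$ and $k_-$ arbitrary, lie in
finitely many deformation classes.
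\end{Thm}

Since $\bar\nu$ is constant on deformation classes
\cite[Proposition~1.5]{CGN}, this has the following consequences.

\begin{Cor}\label{CorNu}
The invariant $\bar\nu$ takes only finitely many values on extra-twisted
connected sums.
\end{Cor}

\begin{Cor}\label{CorDiff}
Only finitely many closed $7$-manifolds are diffeomorphic to a twisted or
extra-twisted connected sum. On each of them, such sums lie in finitely many
components of the moduli space of $G_2$-metrics up to diffeomorphism.
\end{Cor}

Along the way we obtain a finiteness theorem for the halves.

\begin{Thm}\label{Halves}
The pairs $(V,\Gamma)$ that can be used in the construction form finitely many
deformation types. The order of $\Gamma$ is at most $66$.
\end{Thm}

Our starting point is the theorem of Engel, Filipazzi, Greer, Mauri and
Svaldi~\cite{EFGMS} that fibred Calabi-Yau 3-folds are bounded, which extends
results on elliptic 3-folds in~\cite{Gr,FHS}. We transfer it to building blocks
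through a double cover. This link between blocks and closed Calabi-Yau 3-folds
is familiar; compare~\cite{DY}. Other recent boundedness theorems for log
Calabi-Yau fibrations~\cite{IZ,Zhu} assume a bound on a polarisation, which is
not given here.

Boundedness of the blocks is not enough for Theorem~\ref{Main}. Two fixed blocks
can be glued topologically by infinitely many isometries of the K3 lattice.
Their K\"ahler cones need not be polyhedral. Moreover, the matching condition is
transcendental in the moduli of the blocks, so its solution set might have
infinitely many components. We use the relative cone conjecture~\cite{Ka,LZ},
spread out over families as in~\cite{FHS}, to move the K\"ahler classes into
finitely many rational polyhedral cones. The hyper-K\"ahler structures at
infinity then lie in finitely many Siegel sets, and this leaves finitely many
lattice isometries. For each of them the solutions of the matching problem form
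a definable set, by work of Bakker, Klingler and Tsimerman~\cite{BKT}. Siegel
sets and o-minimality were combined in a similar way in~\cite{BGST} to prove a
finiteness theorem for flux vacua.

We do not settle the question of~\cite{CGN} for arbitrary $G_2$-manifolds, and
we obtain no explicit bound on the number of classes or on $\bar\nu$. What
Theorem~\ref{Main} shows is that an infinite family of deformation classes, if
there is one, must come from a different construction.

\medskip

Section~\ref{S1} describes extra-twisted connected sums in algebraic terms and
shows that their deformation class is locally constant in the gluing data. In
Section~\ref{S2} we place all blocks, automorphisms and K\"ahler classes in
finitely many families. Section~\ref{S3} treats the matching problem and
contains the proof of Theorem~\ref{Main}. All varieties are complex, and $L$
denotes the K3 lattice.

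\section{Twisted Connected Sums}\label{S1}

\subsection{Blocks and ACyl Calabi-Yau 3-folds}

As in~\cite{CHNP,GNZ}, the ACyl Calabi-Yau 3-folds $(V,\omega,\Omega)$ that we
consider are simply connected and have holonomy $SU(3)$. They are exponentially
asymptotic to a cylinder $\R_+\times S^1_\zeta\times\Sigma$ with
\[
\omega_\infty=dt\wedge du+\omega^I,\qquad
\Omega_\infty=(du-i\,dt)\wedge(\omega^J+i\omega^K).
\]
Here $u$ is the coordinate on the circle $S^1_\zeta$ of length $\zeta$, and
$(\omega^I,\omega^J,\omega^K)$ is a hyper-K\"ahler structure on a K3
surface~$\Sigma$.

\begin{dfn}
A \emph{block} is a pair $(Z,\Sigma)$, where $Z$ is a smooth projective 3-fold,
$\Sigma\in|{-K_Z}|$ is a smooth K3 surface with trivial normal bundle, and
$V=Z\setminus\Sigma$ is simply connected.
\end{dfn}

For a block we have $h^{1,0}(Z)=h^{3,0}(Z)=0$ and
$\chi(\mathcal O_Z)=c_2(Z)\cdot\Sigma/24=1$. Hence $h^{2,0}(Z)=0$, all classes
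in $H^2(Z;\Z)$ are algebraic, and the K\"ahler cone is the ample cone. The
linear system $|\Sigma|$ is a base point free pencil. It defines a K3 fibration
$f\colon Z\to\PP^1$ with $\Sigma=f^{-1}(\infty)$. Being a block is preserved by
smooth projective deformations of the pair.

Let $\cA(Z)$ be the image of the K\"ahler cone of $Z$ in
\[
H^2(V;\R)=H^2(Z;\R)/\R[\Sigma].
\]
A class $\kappa\in H^2(V;\R)$ has a well-defined restriction
$\kappa_\Sigma\in H^2(\Sigma;\R)$.

\begin{thm}[Haskins--Hein--Nordstr\"om {\cite[Theorems~C, D and~E]{HHN}}]
\label{HHN}
Let $(Z,\Sigma)$ be a block. Let $\kappa\in\cA(Z)$ and $\zeta>0$, and let
$\sigma\in H^{2,0}(\Sigma)$ satisfy $\sigma\bar\sigma=2\kappa_\Sigma^2$. Then
$V$ has a unique ACyl Calabi-Yau structure compatible with the
compactification~$Z$ that has circle length $\zeta$ and satisfies
\[
[\omega]=\kappa,\qquad[\omega^I]=\kappa_\Sigma,\qquad
[\omega^J+i\omega^K]=\sigma .
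\]
Every ACyl Calabi-Yau 3-fold as above arises in this way.
\end{thm}

Compatibility means that $\Omega$ has a simple pole along $\Sigma$, and that
$e^{-2\pi(t+iu)/\zeta}$ is asymptotic to a holomorphic defining function
for~$\Sigma$.

In an extra-twisted connected sum, a finite cyclic group $\Gamma$ acts on $V$
preserving $\omega$ and $\Omega$. On the end it acts trivially on $\Sigma$ and
freely on $S^1_\zeta$. Such an action extends continuously, hence
holomorphically, to $Z$, and fixes $\Sigma$ pointwise.

Conversely, let $\gamma$ be an automorphism of $Z$ of finite order $k$ that
fixes $\Sigma$ pointwise and preserves $\kappa$. It preserves $\Omega$, because
it preserves the residue. It preserves $\omega$ by uniqueness. It acts on the
normal bundle of $\Sigma$ by a primitive $k$-th root of unity. This leads to the
following description of the halves.

\begin{dfn}
A \emph{decorated block} is a tuple
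$\bb=(Z,\Sigma,\gamma,\kappa,\sigma,\zeta,\xi)$, with $Z$, $\Sigma$, $\gamma$,
$\kappa$, $\sigma$, $\zeta$ as above and $\xi>0$. We put
\[
M(\bb)=(V\times S^1_\xi)/\langle\gamma\rangle,\qquad
\varphi=dv\wedge\omega+\Re\Omega,
\]
where $\gamma$ acts on the coordinate $v$ of $S^1_\xi$ by $v\mapsto v+\xi/k$.
\end{dfn}

Thus $M(\bb)$ is an ACyl $G_2$-manifold with cross-section $T^2\times\Sigma$,
where $T^2=(S^1_\zeta\times S^1_\xi)/\langle\gamma\rangle$. Each half of an
extra-twisted connected sum is of this form.

\subsection{The gluing construction}\label{Glue}

A \emph{matching} of two decorated blocks $\bb_\pm$ consists of an angle
$\vartheta\in(0,\pi)$ and two maps; see \cite[Section~2.2]{CGN}. The first is an
isometry between $T^2_+$ and $T^2_-$ under which
\begin{equation}\label{torus}
\del_{u_-}=-\cos\vartheta\,\del_{u_+}+\sin\vartheta\,\del_{v_+},\qquad
\del_{v_-}=\sin\vartheta\,\del_{u_+}+\cos\vartheta\,\del_{v_+}.
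\end{equation}
The second is a \emph{hyper-K\"ahler rotation}, that is, a diffeomorphism
$r\colon\Sigma_+\to\Sigma_-$ with $r^*\omega_-^K=-\omega_+^K$ and
$r^*(\omega_-^I+i\omega^J_-)=e^{i\vartheta}(\omega^I_+-i\omega^J_+)$.

The lattice isometry $g=r^*\colon H^2(\Sigma_-;\Z)\to H^2(\Sigma_+;\Z)$ then
satisfies
\begin{equation}\label{rot}
g(\Im\sigma_-)=-\Im\sigma_+,\qquad
g(\kappa_{\Sigma_-}+i\Re\sigma_-)
=e^{i\vartheta}(\kappa_{\Sigma_+}-i\Re\sigma_+).
\end{equation}
Conversely, any lattice isometry satisfying~\eqref{rot} is induced by a unique
hyper-K\"ahler rotation. To see this, rotate the complex structure of
$\Sigma_+$ so that $g$ becomes a Hodge isometry taking a K\"ahler class to a
K\"ahler class. Then apply the Torelli theorem~\cite{Hu} and the uniqueness of
Ricci-flat K\"ahler metrics.

A matching identifies the cylindrical limits of $M(\bb_+)$ and $M(\bb_-)$. We
use the gluing theorem in the following form.

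\begin{thm}[Kovalev~\cite{Ko}, Nordstr\"om {\cite[Section~2]{N1}}]\label{Gluing}
Consider the space of pairs $(\varphi_+,\varphi_-)$ of torsion-free ACyl
$G_2$-structures with matching limits on two given manifolds. There is an upper
semicontinuous function $\ell_0$ on this space such that gluing with neck length
$\ell>\ell_0(\varphi_+,\varphi_-)$ defines a point in the moduli space of
torsion-free $G_2$-structures on the glued manifold. This point depends
continuously on $(\varphi_+,\varphi_-,\ell)$.
\end{thm}

The \emph{extra-twisted connected sums} are the closed $G_2$-manifolds obtained
in this way from matchings of decorated blocks. The moduli space is locally
connected. So their deformation class does not depend on $\ell$, and is locally
constant in $(\varphi_+,\varphi_-)$. In particular, it does not change if the
torus isometry is composed with a translation.

\subsection{Dependence on parameters}

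The dependence of ACyl Calabi-Yau metrics on parameters is studied
in~\cite{CMR}. We include a proof of the statement that we need.

\begin{prop}\label{LocConst}
Let $\bb_{\pm,p}$ be decorated blocks that depend continuously on a point $p$ of
a metric space, with $(Z_\pm,\Sigma_\pm,\gamma_\pm)$ moving in smooth projective
families. Suppose that they are matched for every $p$. Suppose also that the
isometry $g$ is locally constant, and that the torus isometry is locally
constant in the coordinates $(u_\pm/\zeta_\pm,v_\pm/\xi_\pm)$. Then the
deformation class of the extra-twisted connected sum is locally constant in~$p$.
\end{prop}

\begin{proof}
We work near a point $p_0$, and first consider one half. Choose local
coordinates $w$ on the bases of the pencils, vanishing at $\infty$ and varying
holomorphically in the family, on which $\gamma$ acts linearly. By the
equivariant Ehresmann theorem we can identify all $Z_p$ with one smooth manifold
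so that $\gamma$ is independent of $p$. We can also arrange that a neighbourhood
of $\Sigma$ is the product of a disc and $\Sigma$, with $w$ the projection and
$\gamma$ a rotation.

Put $\tau=-\log|w|$. Let $\chi$ be a cutoff function that is supported in this
neighbourhood and equals $1$ near $\Sigma$. Write $C^{m,\alpha}_\delta$ for the
H\"older spaces of tensors decaying like $e^{-\delta\tau}$ in the cylindrical
metric, where $\delta>0$ is small. A smooth form on $Z$ differs from the
pull-back of its restriction to $\Sigma$ by $O(e^{-\tau})$, with all
derivatives. Hence the complex structures and the forms $\Omega_p$ have limits
that vary continuously in $C^\infty$, and remainders that vary continuously in
each $C^{m,\alpha}_\delta$.

We claim that the same holds for $\omega_p$. By the construction in the proof of
\cite[Theorem~D]{HHN},
\[
\omega_{p_0}=\beta_{p_0}
+i\del\bar\del\bigl(c_{p_0}\chi\tau^2+a\chi\tau+\phi\bigr).
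\]
Here $c_p=\zeta_p^2/4\pi^2$, $a\in\R$, and $\phi$ decays exponentially. The form
$\beta_{p_0}$ is a smooth closed $(1,1)$-form on $Z$ that represents
$\kappa_{p_0}$ and restricts to the Ricci-flat K\"ahler form on~$\Sigma$. The
Ricci-flat forms on $\Sigma$ vary continuously with $p$. So, by Hodge theory and
the $\del\bar\del$-lemma on $Z$ and on $\Sigma$, we can extend $\beta_{p_0}$ to
a continuous family $\beta_p$ with the same properties.

Now consider the equation
\[
\Bigl(\beta_p+i\del_p\bar\del_p
\bigl(c_p\chi\tau^2+(a+b)\chi\tau+\phi+\psi\bigr)\Bigr)^3
=\tfrac{3i}4\,\Omega_p\wedge\bar\Omega_p
\]
for $(b,\psi)\in\R\oplus C^{m+2,\alpha}_\delta$. The function $\tau$ is
pluriharmonic near $\Sigma$ for every $p$, and the two sides have the same
limit. So their difference lies in $C^{m,\alpha}_\delta$. Up to a constant
factor, the linearisation at $p_0$ is $(b,\psi)\mapsto\Delta(b\chi\tau+\psi)$.
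For small $\delta$, the Laplacian maps $C^{m+2,\alpha}_\delta$ isomorphically
onto the functions of integral zero in $C^{m,\alpha}_\delta$, while
$\int\Delta(\chi\tau)\ne0$. Hence the linearisation is invertible. The implicit
function theorem gives solutions that vary continuously with $p$, and by
uniqueness they are the forms $\omega_p$. This proves the claim.

The hyper-K\"ahler rotations $r_p$ are isometries between metrics that vary
continuously in $C^\infty$. As $p\to p_0$, every sequence of them has a
$C^\infty$-convergent subsequence. The limit is a hyper-K\"ahler rotation
inducing $g$, so it equals $r_{p_0}$. Thus $r_p\to r_{p_0}$.

Finally, we absorb $r_p\circ r_{p_0}^{-1}$ by an isotopy on the end of one half,
and rescale $\tau$ so that $t$ becomes a fixed coordinate. We obtain matching
pairs $(\varphi_{+,p},\varphi_{-,p})$ on fixed manifolds that converge to the
given pair as $p\to p_0$. The result follows from Theorem~\ref{Gluing}.
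\end{proof}

\section{Families of Blocks}\label{S2}

\subsection{Comparing two polarisations}

We will need to control the pull-back of an ample divisor by an automorphism
that fixes a fibre pointwise.

\begin{lem}\label{Vertical}
Let $Y$ be a smooth projective 3-fold with a K3 fibration $Y\to\PP^1$, and let
$F$ be a smooth fibre. Let $H$ and $H'$ be ample divisors with the same
restriction to $H^2(F;\Z)$, and put $d=H^2F$. Then
\[
H^2H'\le H^3+H'^3+b_2(Y)\,d^3 .
\]
\end{lem}

\begin{proof}
The divisor $D=H'-H$ is trivial on every smooth fibre. Up to linear equivalence
we may therefore assume that it is supported on fibres. Let $\sum m_iF_i$ be a
fibre, and write the part of $D$ supported on it as $\sum a_im_iF_i$ with
$a_i\in\Q$. For $i\ne j$ put $c_{ij}=m_im_jF_iF_jH$. This is a non-negative
integer, and it is positive if $F_i$ meets $F_j$. Since $F\cdot F_i$ is
numerically trivial,
\begin{equation}\label{lap}
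m_iF_i\,D\,H=\sum_{j\ne i}c_{ij}(a_j-a_i).
\end{equation}
Fix $a\in\R$ and sum over the indices $i$ with $a_i\le a$. The terms in which
also $a_j\le a$ cancel, so
\[
\sum_{a_i\le a<a_j}c_{ij}(a_j-a_i)
=\sum_{a_i\le a}m_iF_i(H'-H)H\le FH'H=d.
\]
The fibre is connected, so consecutive values among the $a_i$ differ by at
most~$d$. It has at most $d$ components, so $\max a_i-\min a_i\le d^2$.

Choose one component from each reducible fibre. For the pairing
$(D_1,D_2)\mapsto D_1D_2H$, these components are mutually orthogonal and have
negative square. So there are at most $b_2(Y)$ reducible fibres. It follows that
$D$ is numerically equivalent to $E+\lambda F$, where $\lambda\in\Q$ and $E$ is
an effective $\Q$-divisor with $H^2E\le b_2(Y)d^3$. Now
\[
H'^3=H'^2H+H'^2E+\lambda d\ge\lambda d
\qquad\text{and}\qquad
H^2H'=H^3+H^2E+\lambda d,
\]
which gives the inequality.
\end{proof}

\subsection{Boundedness}

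By \cite[Corollary~1.2]{EFGMS}, Calabi-Yau 3-folds together with a fibration
form a bounded family. We use the following special case.

\begin{thm}[Engel--Filipazzi--Greer--Mauri--Svaldi]\label{EFGMS}
There is a constant $c$ with the following property. Let $X$ be a simply
connected smooth projective 3-fold with $K_X=0$, and let $X\to\PP^1$ be a K3
fibration with fibre class $F$. Then $b_2(X)\le c$, and $X$ has an ample divisor
$H$ with $H^3\le c$ and $H^2F\le c$.
\end{thm}

\begin{prop}\label{Bounded}
There is a smooth projective family of blocks over a base of finite type that
contains every block.
\end{prop}

\begin{proof}
Let $(Z,\Sigma)$ be a block, and let $\pi\colon X\to Z$ be the double cover
branched along $\Sigma$ and a second smooth fibre. Then $X$ is smooth, $K_X=0$,
and $X$ has a K3 fibration whose fibres are isomorphic to fibres of~$f$.

We check that $X$ is simply connected. The multiplicities $m_i$ in any fibre of
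$f$ have greatest common divisor $1$, for otherwise a cyclic base change would
give a non-trivial connected covering of $V$. The group $\pi_1(X)$ is generated
by lifts of loops around the critical values. The $m_i$-th power of such a lift
is conjugate to a meridian of the component of multiplicity $m_i$, so it is
trivial in $\pi_1(X)$. Hence the lift itself is trivial.

Let $H$ be as in Theorem~\ref{EFGMS}, and let $\iota$ be the covering
involution. It fixes a smooth fibre pointwise, so Lemma~\ref{Vertical} applies
to $H$ and $\iota^*H$. Hence
\[
(H+\iota^*H)^3=2H^3+6H^2\iota^*H
\]
is bounded by a universal constant. The divisor $A=\pi_*H$ satisfies
$\pi^*A=H+\iota^*H$, so it is ample. Both $A^3$ and $-K_ZA^2=4H^2F$ are bounded.
By the theorems of Koll\'ar and Matsusaka~\cite{KM}, a fixed multiple of $A$ is
very ample, and there are finitely many possibilities for the Hilbert
polynomials of $Z$ and $\Sigma$. The blocks therefore lie in finitely many
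connected components of the open subset of a flag Hilbert scheme that
parametrises smooth pairs.
\end{proof}

\subsection{K\"ahler cones}

Suppose that a divisor on a block has degree zero on all curves in the fibres of
$f$. Then it is linearly equivalent to a divisor supported on fibres, and
\eqref{lap} shows that it is numerically a multiple of $\Sigma$. Hence
$H^2(V;\R)=N^1(Z/\PP^1)_\R$, and $\cA(Z)$ is the relative ample cone of $f$.
Since $K_Z$ is trivial over $\PP^1$, the known cases of the relative cone
conjecture apply.

\begin{thm}\label{Cone}
Let $(Z,\Sigma)$ be a block, and let $G$ be the image of
$\operatorname{Aut}(Z/\PP^1)$ in $GL(H^2(V;\R))$. There is a cone
$\Pi\subset H^2(V;\R)$, spanned by finitely many base point free divisors on
$Z$, such that $\cA(Z)\subset G\cdot\Pi$. The group $G$ is finitely generated.
\end{thm}

\begin{proof}
Building on Kawamata~\cite{Ka}, Li and Zhao \cite[Theorem~1.4]{LZ} prove the
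cone conjecture for the relative movable cone of a terminal K3 fibration over a
$\Q$-factorial base. By \cite[Theorem~14]{Xu}, this implies the conjecture for
the relative nef cone. So there is a rational polyhedral cone $\Pi$ of
relatively nef and effective classes whose translates cover $\cA(Z)$. Its
generators are relatively semiample by log abundance for 3-folds~\cite{KMM}.
They become base point free after scaling and adding a multiple of $\Sigma$. A
group acting in this way on a convex cone that contains no line is finitely
generated, by Looijenga \cite[Corollary~4.15]{Lo}.
\end{proof}

We need one cone $\Pi$ to work for a whole family.

\begin{prop}\label{Uniform}
There are finitely many smooth projective families $(Z_s,\Sigma_s)_{s\in S}$,
over smooth connected quasi-projective bases, that together contain every block
and have the following properties.
\begin{enumerate}
\item The local system $H^2(Z_s;\Z)$ is constant, equal to a lattice $P$.
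\item The cone $\cA=\cA(Z_s)$ does not depend on $s$.
\item There is a cone $\Pi$, spanned by finitely many elements of $P$ that are
nef on every $Z_s$, such that for every $s$, each class in $\cA$ can be moved
into $\Pi$ by an automorphism of $(Z_s,\Sigma_s)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{Bounded} and Noetherian induction, it suffices to start from
a family over a smooth irreducible base $S$, and to achieve (1)--(3) on a dense
open subset of a finite \'etale cover of $S$.

The monodromy on $H^2(Z_s;\Z)$ fixes an ample class $A$ and preserves the form
$(x,y)\mapsto xyA$. By the Hodge index theorem this form is definite on the
orthogonal complement of $A$. So the monodromy is finite, and (1) holds on a
finite \'etale cover.

For $D\in P$, consider the set of $s$ for which $D$ is ample on $Z_s$, and the
set of $s$ for which it is base point free. For $\phi\in GL(P)$, consider the
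set of $s$ for which $\phi$ is induced by an automorphism of $(Z_s,\Sigma_s)$.
These sets are constructible. In the last case this holds because $\phi$
determines the Hilbert polynomial of the graph. There are countably many such
sets. We can therefore choose $s_0\in S$ that lies in exactly those which are
dense.

Apply Theorem~\ref{Cone} to $Z_{s_0}$, and put $\cA=\cA(Z_{s_0})$. By the choice
of $s_0$, there is a dense open set $S^\circ$ over which the generators of $\Pi$
remain base point free, and over which a finite set of generators of $G$ is
induced by automorphisms of $(Z_s,\Sigma_s)$.

Let $s\in S^\circ$. Then $G\cdot\Pi$ consists of relatively nef classes on
$Z_s$. The open cone $\cA$ is contained in $G\cdot\Pi$, so
$\cA\subset\cA(Z_s)$. Conversely, ampleness is Zariski open, so an integral
class that is ample on $Z_s$ is ample on $Z_{s_0}$. Hence $\cA(Z_s)=\cA$, and
(2) and (3) follow.
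\end{proof}

\subsection{Automorphisms}

We now add the automorphism $\gamma$ to the families.

\begin{prop}\label{List}
There is a finite list of smooth projective families
$(Z_s,\Sigma_s,\gamma_s)_{s\in S}$ over smooth connected quasi-projective bases,
each with constant $H^2(Z_s;\Z)=P$ and with a semi-algebraic set
$C\subset P_\R/\R[\Sigma]$, such that the following hold.
\begin{enumerate}
\item Each $(Z_s,\Sigma_s)$ is a block. The automorphism $\gamma_s$ fixes
$\Sigma_s$ pointwise, and has finite order independent of $s$.
\item For every $s$, the elements of $C$ are $\gamma_s$-invariant and lie in
$\cA(Z_s)$.
\item The set $C$ is contained in a cone spanned by finitely many elements of
$P$ that are nef on every $Z_s$.
\item For every decorated block, $(Z,\Sigma,\gamma,\kappa)$ is isomorphic to
$(Z_s,\Sigma_s,\gamma_s,\kappa')$ for some family in the list, some $s\in S$ and
some $\kappa'\in C$.
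\end{enumerate}
\end{prop}

\begin{proof}
Take a family from Proposition~\ref{Uniform}, with a relatively ample class $A$.
Let $\gamma$ be an automorphism of $Z_s$ that fixes $\Sigma_s$ pointwise.
Lemma~\ref{Vertical} bounds $A^2\gamma^*A$ and $A(\gamma^*A)^2$ independently of
$s$ and $\gamma$. It therefore bounds the degree $(A+\gamma^*A)^3$ of the graph
of $\gamma$. So the pairs $(s,\gamma)$ form a scheme of finite type over $S$.

The fibre of this scheme over $s$ is a group with Lie algebra
\[
H^0\bigl(Z_s,T_{Z_s}(-\Sigma_s)\bigr)=H^0(Z_s,\Omega^2_{Z_s})=0 .
\]
Hence the fibres are finite, and their cardinality is bounded. Stratify the
scheme into finitely many smooth connected pieces on which the order of $\gamma$
is constant. These pieces are our new bases. On each of them $\gamma$ acts on
$P$ in a fixed way, and we let $C$ be the set of invariant classes in
$\Pi\cap\cA$. The cone $\Pi$ lies in the closure of the open convex cone $\cA$.
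So $\Pi\cap\cA$ is a union of relatively open faces of $\Pi$, and $C$ is
semi-algebraic.

For (4), first identify $(Z,\Sigma)$ with a member of one of the families of
Proposition~\ref{Uniform}. Then move $\kappa$ into $\Pi$ by an automorphism of
the pair. This replaces $\gamma$ by a conjugate, which still fixes $\Sigma$
pointwise.
\end{proof}

The order of $\gamma$ can be bounded explicitly.

\begin{prop}\label{Order}
In any decorated block, the order $k$ of $\gamma$ is at most $66$.
\end{prop}

\begin{proof}
The automorphism $\gamma$ acts on the base of $f$ with order $k$. Choose a
coordinate $z$ on $\PP^1\setminus\{\infty\}$ in which it is a rotation. Write
$\Omega=dz\wedge\eta$, where $\eta$ is a relative holomorphic $2$-form on the
smooth fibres. Then $z\eta$ is invariant. It descends to the quotient family of
K3 surfaces over a small punctured disc with coordinate $y=z^k$.

By Schmid's estimates~\cite{Sch}, the fibrewise $L^2$-norm of $z\eta$ equals
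$|y|^\alpha$ up to factors bounded by powers of $|\log|y||$. Here $\alpha$ is
rational, and $e^{2\pi i\alpha}$ is an eigenvalue of the monodromy of the
quotient family. So the fibre integral of $\eta\wedge\bar\eta$ is
$|z|^{2k\alpha-2}$, up to such factors.

Near the fibre $z=0$, the form $\Omega$ is holomorphic and nowhere zero. Hence
$|z|^{-2\epsilon}\,\Omega\wedge\bar\Omega$ is integrable there for small
$\epsilon>0$, but not for $\epsilon=1$. This gives $0<k\alpha\le1$. Thus
$e^{2\pi i\alpha}$ is a root of unity of order $m\ge k$. It is an eigenvalue of
an integer matrix of size $22$, so its degree over $\Q$ is at most $22$. This
forces $m\le66$.
\end{proof}

\section{The Matching Problem}\label{S3}

\subsection{Matching the tori}

The following observation is in the spirit of the discussion of gluing matrices
in~\cite{GNZ}.

\begin{lem}\label{Tori}
Fix $k_+$ and $k_-$. In the coordinates $(u_\pm/\zeta_\pm,v_\pm/\xi_\pm)$, there
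are finitely many possibilities for the linear part of a torus isometry
satisfying~\eqref{torus}. Each of them determines $\vartheta$.
\end{lem}

\begin{proof}
Write
\[
\zeta_-\del_{u_-}=a\,\zeta_+\del_{u_+}+b\,\xi_+\del_{v_+},\qquad
\xi_-\del_{v_-}=c\,\zeta_+\del_{u_+}+d\,\xi_+\del_{v_+}.
\]
The lattice of $T^2_\pm$ contains $\zeta_\pm\del_{u_\pm}$ and
$\xi_\pm\del_{v_\pm}$, and these span a sublattice of index $k_\pm$. So
$a,b,c,d\in k_+^{-1}\Z$. The tori have equal areas, so
$\zeta_+\xi_+/k_+=\zeta_-\xi_-/k_-$. By~\eqref{torus},
\[
-ad=\frac{k_-}{k_+}\cos^2\vartheta,\qquad
bc=\frac{k_-}{k_+}\sin^2\vartheta\ne0 .
\]
Moreover $a$ and $d$ vanish exactly when $\cos\vartheta=0$, and $d$ has the sign
of $\cos\vartheta$. Hence all four entries have absolute value at most $k_-$,
and they determine $\vartheta$.
\end{proof}

\subsection{Definable parameter sets}\label{Par}

In what follows, \emph{definable} means definable in the o-minimal structure
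$\R_{\mathrm{an},\exp}$ of~\cite{DM}. Semi-algebraic sets are definable, and a
definable set has finitely many connected components.

Fix a family from Proposition~\ref{List}, and identify $H^2(\Sigma_s;\Z)$ with
$L$ at a base point. Let $N\subset L$ be the saturation of the image of $P$, and
put $T=N^\perp$. Then $N$ has signature $(1,\operatorname{rk}N-1)$, and the
monodromy fixes it pointwise. Let $\mathcal D$ be the component of
\[
\bigl\{\,[\sigma]\in\PP(T_\C)\bigm|\sigma^2=0,\ \sigma\bar\sigma>0\,\bigr\}
\]
that contains the period of the base point. Choose a neat subgroup $\Lambda$ of
finite index in the group of isometries of $L$ that fix $N$ pointwise and
preserve $\mathcal D$. It acts freely and properly discontinuously on
$\mathcal D$. After replacing $S$ by a finite \'etale cover, the monodromy lies
in $\Lambda$. Each $\Sigma_s$ then has a distinguished $\Lambda$-orbit of
markings, and there is a period map
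$\wp\colon S\to\Lambda\backslash\mathcal D$.

\begin{thm}[Bakker--Klingler--Tsimerman {\cite[Theorems~1.1 and~1.3]{BKT}}]
\label{BKT}
There is a finite union $\mathfrak F\subset\mathcal D$ of semi-algebraic Siegel
sets that maps onto $\Lambda\backslash\mathcal D$. The quotient has a definable
structure for which both the projection
$q\colon\mathfrak F\to\Lambda\backslash\mathcal D$ and the period map $\wp$ are
definable.
\end{thm}

If $T$ has rank $2$, then $\mathcal D$ is a point and the statement is trivial.
In all cases, the set
\[
\cP=\bigl\{\,(s,\sigma,\kappa,\zeta,\xi)\in S\times T_\C\times C\times\R_+^2
\bigm|[\sigma]\in\mathfrak F,\ q[\sigma]=\wp(s),\
\sigma\bar\sigma=2\kappa_\Sigma^2\,\bigr\}
\]
is definable.

Since $\Lambda$ acts freely, a point $p\in\cP$ singles out one marking of
$\Sigma_s$ in the distinguished orbit, namely the one with period $[\sigma]$.
Since the action is also properly discontinuous, this marking is locally
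constant in $p$. So $p$ determines a decorated block $\bb_p$ with marked K3
surface, and $\bb_p$ depends continuously on $p$. By
Proposition~\ref{List}\,(4), every decorated block is isomorphic to some
$\bb_p$, with $p$ in one of the finitely many sets $\cP$.

\subsection{Matching the K3 surfaces}

For $p\in\cP$, let $W_p\subset L_\R$ be the positive definite $3$-plane spanned
by $\kappa_\Sigma$, $\Re\sigma$ and $\Im\sigma$. Let $Q_p$ be the positive
definite form on $L_\R$ that is obtained from the intersection form by reversing
its sign on $W_p^\perp$.

Consider a set of positive definite forms on a rational vector space. We call it
\emph{reduced} if there are a constant $c$ and finitely many rational bases such
that each form $Q$ in the set satisfies, in one of these bases,
\begin{equation}\label{red}
|Q(e_i,e_j)|\le c\,Q(e_i,e_i)\quad\text{for all }i,j,\qquad
\prod_iQ(e_i,e_i)\le c\,\det\bigl(Q(e_i,e_j)\bigr).
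\end{equation}
Ordering each basis by length, one sees that the reduced sets are the sets
contained in finitely many rational translates of a Siegel set for the general
linear group; see \cite[Section~4.5]{BKT}. By~\eqref{red}, the orthogonal sums
of forms taken from two reduced sets again form a reduced set.

\begin{lem}\label{Reduced}
The set $\{Q_p\mid p\in\cP\}$ is reduced.
\end{lem}

\begin{proof}
The form $Q_p$ is the orthogonal sum of its restrictions to $T_\R$ and $N_\R$,
so we can treat these separately.

The restriction to $T_\R$ is the image of $[\sigma]\in\mathfrak F$ under the
standard embedding of the symmetric space of $SO(T_\R)$ into that of $SL(T_\R)$.
The Cartan involution of $SL(T_\R)$ at any point of the image preserves
$SO(T_\R)$. So Orr's theorem \cite[Theorem~1.2]{Or} applies, in its corrected
form. It says that a Siegel set of the subgroup lies in finitely many rational
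translates of a Siegel set of the ambient group. Hence these restrictions form a
reduced set.

Put $h=\kappa_\Sigma$. The restriction of $Q_p$ to $N_\R$ is
\[
Q(x,y)=2\,\frac{(x\cdot h)(y\cdot h)}{h^2}-x\cdot y .
\]
It depends only on the ray through $h$, and its determinant is independent
of~$h$. By Proposition~\ref{List}\,(3), $h$ lies in a cone spanned by finitely
many non-zero vectors $h_j\in N$ in the closed positive cone. The only isotropic
rays in this cone are among the $\R_+h_j$. Away from these rays, $h$ stays in a
compact subset of the hyperbolic space of $N$, where \eqref{red} holds in any
fixed basis.

It remains to consider $h$ close to the ray through an isotropic generator $e$.
Choose a rational isotropic vector $e'$ with $e\cdot e'=1$. Choose also a
rational basis $(v_i)$ of the negative definite space
$\langle e,e'\rangle^\perp$. Normalise $h$ by $h\cdot e=1$, and write
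\[
h=e'+v+\lambda e,\qquad v\in\langle e,e'\rangle^\perp .
\]
Every generator not proportional to $e$ has positive product with $e$. Hence $v$
is bounded. As $h$ approaches the ray, $\mu=h^2/2=\lambda+v^2/2$ tends to
infinity. We compute
\begin{align*}
Q(e,e)&=1/\mu,& Q(e,v_i)&=(v_i\cdot v)/\mu,& Q(e,e')&=-v^2/2\mu,\\
Q(v_i,v_j)&=-v_i\cdot v_j+O(1/\mu),& Q(v_i,e')&=O(1),& Q(e',e')&=\lambda^2/\mu .
\end{align*}
Since $\lambda=\mu+O(1)$, the inequalities \eqref{red} hold in the basis
$(e,v_1,v_2,\dots,e')$ with a uniform constant.
\end{proof}

\begin{prop}\label{FiniteG}
Let $\cP_+$ and $\cP_-$ be two of the parameter sets. Only finitely many
$g\in O(L)$ satisfy~\eqref{rot} for some $p_\pm\in\cP_\pm$ and some $\vartheta$.
\end{prop}

\begin{proof}
If \eqref{rot} holds, then $g$ maps $W_{p_-}$ to $W_{p_+}$. So it carries
$Q_{p_-}$ to $Q_{p_+}$. By Siegel's finiteness theorem \cite[\S4]{Bo}, only
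finitely many elements of $GL(L)$ carry a member of one given reduced set to a
member of another. Now apply Lemma~\ref{Reduced}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Main}]
Choose
\begin{itemize}
\item two of the parameter sets $\cP_+$ and $\cP_-$ of Section~\ref{Par};
\item one of the matrices of Lemma~\ref{Tori} that identifies the lattices of
$T^2_+$ and $T^2_-$, together with its angle $\vartheta$;
\item one of the isometries $g$ of Proposition~\ref{FiniteG}.
\end{itemize}
There are finitely many such choices. For each of them, let
$\mathcal X\subset\cP_+\times\cP_-$ be the set of pairs for which the chosen
matrix satisfies~\eqref{torus} and $g$ satisfies~\eqref{rot}. These conditions
are polynomial in $(\sigma_\pm,\kappa_\pm,\zeta_\pm,\xi_\pm)$. Hence
$\mathcal X$ is definable, and has finitely many connected components.

By Section~\ref{Glue}, every point of $\mathcal X$ gives a matching of decorated
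blocks, and so a deformation class of closed $G_2$-manifolds. By
Proposition~\ref{LocConst}, this class is constant on each component of
$\mathcal X$. Thus the sets $\mathcal X$ together give finitely many classes.

Now take any extra-twisted connected sum. Its halves are isomorphic to
$M(\bb_{p_+})$ and $M(\bb_{p_-})$, for points $p_\pm$ in two of the parameter
sets. Its torus isometry has one of the linear parts of Lemma~\ref{Tori}. In the
markings determined by $p_\pm$, its hyper-K\"ahler rotation induces one of the
isometries of Proposition~\ref{FiniteG}. So $(p_+,p_-)$ lies in one of the sets
$\mathcal X$. The matching attached to this point agrees with the given one up
to a translation of the torus, which does not affect the deformation class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Halves}]
Each pair $(V,\Gamma)$ comes from a point of one of the finitely many definable
sets $\cP$, and these have finitely many components. By the first part of the
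proof of Proposition~\ref{LocConst}, the Calabi-Yau structures vary continuously
on each component. The bound on the order of $\Gamma$ is
Proposition~\ref{Order}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} B.~S. Acharya and M.~R. Douglas, \emph{A finite landscape?},
arXiv:hep-th/0606212.

\bibitem{BGST} B.~Bakker, T.~W. Grimm, C.~Schnell and J.~Tsimerman,
\emph{Finiteness for self-dual classes in integral variations of Hodge
structure}, arXiv:2112.06995.

\bibitem{BKT} B.~Bakker, B.~Klingler and J.~Tsimerman, \emph{Tame topology of
arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc.
\textbf{33} (2020); erratum, ibid. \textbf{36} (2023).

\bibitem{Bo} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann,
1969.

\bibitem{CMR} R.~J. Conlon, R.~Mazzeo and F.~Rochon, \emph{The moduli space of
asymptotically cylindrical Calabi-Yau manifolds}, arXiv:1408.6562.

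\bibitem{CHNP} A.~Corti, M.~Haskins, J.~Nordstr\"om and T.~Pacini,
\emph{$G_2$-manifolds and associative submanifolds via semi-Fano 3-folds}, Duke
Math. J. \textbf{164} (2015).

\bibitem{CGN} D.~Crowley, S.~Goette and J.~Nordstr\"om, \emph{An analytic
invariant of $G_2$ manifolds}, arXiv:1505.02734.

\bibitem{DY} M.~Doi and N.~Yotsutani, \emph{Doubling construction of Calabi-Yau
threefolds}, New York J. Math. \textbf{20} (2014).

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field
with restricted analytic functions}, Israel J. Math. \textbf{85} (1994).

\bibitem{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi,
\emph{Boundedness of some fibered $K$-trivial varieties}, arXiv:2507.00973.

\bibitem{FHS} S.~Filipazzi, C.~Hacon and R.~Svaldi, \emph{Boundedness of
elliptic Calabi-Yau threefolds}, arXiv:2112.01352.

\bibitem{GNZ} S.~Goette, J.~Nordstr\"om and D.~Zagier, \emph{Nu-invariants of
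extra-twisted connected sums}, arXiv:2010.16367.

\bibitem{Gr} M.~Gross, \emph{A finiteness theorem for elliptic Calabi-Yau
threefolds}, Duke Math. J. \textbf{74} (1994).

\bibitem{HHN} M.~Haskins, H.-J. Hein and J.~Nordstr\"om, \emph{Asymptotically
cylindrical Calabi-Yau manifolds}, J. Differential Geom. \textbf{101} (2015).

\bibitem{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University
Press, 2016.

\bibitem{IZ} G.~Inchiostro and J.~Zhao, \emph{Projective moduli of log
Calabi-Yau fibrations over curves}, arXiv:2607.23878.

\bibitem{Ka} Y.~Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber
spaces}, Internat. J. Math. \textbf{8} (1997).

\bibitem{KMM} S.~Keel, K.~Matsuki and J.~McKernan, \emph{Log abundance theorem
for threefolds}, Duke Math. J. \textbf{75} (1994); corrections, ibid.
\textbf{122} (2004).

\bibitem{KM} J.~Koll\'ar and T.~Matsusaka, \emph{Riemann-Roch type
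inequalities}, Amer. J. Math. \textbf{105} (1983).

\bibitem{Ko} A.~Kovalev, \emph{Twisted connected sums and special Riemannian
holonomy}, J. Reine Angew. Math. \textbf{565} (2003).

\bibitem{LZ} Z.~Li and H.~Zhao, \emph{On the relative Morrison-Kawamata cone
conjecture}, arXiv:2206.13701.

\bibitem{Lo} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of
finite type}, Compos. Math. \textbf{150} (2014).

\bibitem{N1} J.~Nordstr\"om, \emph{Deformations of glued $G_2$-manifolds}, Comm.
Anal. Geom. \textbf{17} (2009).

\bibitem{N2} J.~Nordstr\"om, \emph{Extra-twisted connected sum $G_2$-manifolds},
Ann. Global Anal. Geom. \textbf{64} (2023).

\bibitem{Or} M.~Orr, \emph{Height bounds and the Siegel property}, Algebra
Number Theory \textbf{12} (2018); correction with C.~Schnell, ibid. \textbf{17}
(2023).

\bibitem{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities
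of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem{Xu} F.~Xu, \emph{On the cone conjecture for certain pairs of dimension
at most 4}, preprint, 2024.

\bibitem{Zhu} H.~Zhu, \emph{Boundedness of polarized log Calabi-Yau fibrations},
arXiv:2610.13178.

\end{thebibliography}

\end{document}
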